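\documentclass[10pt]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The plasticity problem]{The plasticity problem for $C[0,1]$ and for non-commutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-expansive bijection of the closed unit ball of the real Banach space $C[0,1]$ onto itself which is not an isometry. The plasticity question of Cascales, Kadets, Orihuela and Wingler thus has a negative answer in a classical separable space. In the opposite direction, let $M$ and $N$ be von Neumann algebras and let $1<p<\infty$. We prove that every non-expansive surjection between the unit spheres of $L_p(M)$ and $L_p(N)$ extends to a surjective real linear isometry.
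\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A mapping between metric spaces is \emph{non-expansive} if it does not increase distances. A metric space is \emph{plastic} if all its non-expansive self-bijections are isometries \cite{NPW}. Compact metric spaces are plastic. We write $B_X$ and $S(X)$ for the closed unit ball and the unit sphere of a Banach space $X$. In 2016, B. Cascales, V. Kadets, J. Orihuela and E.J. Wingler proved that $B_X$ is plastic when $X$ is strictly convex, and asked whether it is plastic for every Banach space \cite{CKOW}. This question is known as the \emph{plasticity problem}.\smallskip

Positive answers were found for $\ell_1$ and for $\ell_1$-sums of strictly convex spaces \cite{KZ16,KZ18}, and for spaces whose sphere is a union of finite dimensional polyhedral extreme subsets \cite{AKZ}. The results closest to ours concern real spaces of continuous functions. N. Leo proved that the ball of $c$ is plastic, and that a non-expansive bijection of $B_{c_0}$ with continuous inverse is an isometry \cite{Leo}. R. Haller, N. Leo and O. Zavarzina treated $C(K)$ for compact metrizable $K$ with finitely many accumulation points \cite{HLZ}, and M. Fakhoury studied further zero-dimensional compacta \cite{Fak}. None of these results applies to $C[0,1]$.\smallskip

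The corresponding question for spheres is older. G.G. Ding showed that a non-expansive surjection between the unit spheres of two Hilbert spaces extends to a real linear isometry \cite{Ding}; see \cite{Tan} for some other commutative spaces. If the mapping is assumed to be an isometry, one obtains Tingley's problem. That problem was solved for the Schatten classes $C_p(H)$, $1<p<\infty$, by F.J. Fern\'andez-Polo, E. Jord\'a and A.M. Peralta \cite{FJP}. J. Huang and Y. Zhu solved it for Schatten classes with $0<p<\infty$ \cite{HZ1} and for Haagerup $L_p$-spaces with $1<p<\infty$ \cite{HZ2}, and a solution for all Banach spaces has been given in \cite{OAI}. These theorems all assume that distances are preserved.\smallskip

In this note we prove that the ball of the real space $C[0,1]$ is not plastic (see Theorem \ref{t main}). We know of no earlier example of a non-plastic unit ball. The subject is moving quickly, however, and our claim concerns this particular classical space rather than priority for the existence of some example. We also prove Ding's theorem for all non-commutative $L_p$-spaces with $1<p<\infty$ (see Theorem \ref{t spheres}). This replaces ``isometry'' by ``non-expansive mapping'' in the extension theorems of \cite{FJP,HZ2}.\smallskip

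The argument for spheres starts from the strategy of \cite{FJP}. There, orthogonality is detected by the equality case of the Clarkson--McCarthy inequalities, the mapping is understood on a distinguished set, and an \emph{identity principle} recovers every element from its distances to that set. For spheres we observe that the first step needs only one-sided information. A pair which is extremal for an inequality remains extremal when the relevant distances move in the forbidden direction (see Proposition \ref{p additive}). We then show, as in \cite{FJP}, that transition amplitudes are preserved.\smallskip

For $C[0,1]$ we build a mapping as follows. We choose a distinguished subset of the sphere, made of pieces at the extremal distance $2$ from each other, on which the mapping can be prescribed with great freedom. Near this set, the distances from $x$ to a sequence of test points are recorded in the image of $x$ as the sizes of small cusps, so that an elementary identity principle gives injectivity (see Proposition \ref{p cell}). The distinguished set is then used to fill, exactly once, every point which has been missed. This part also uses two classical theorems on Borel sets.

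\section{The results}

We begin with spheres. Let $M$ be a non-zero von Neumann algebra, let $1<p<\infty$, and let $L_p(M)$ be the Haagerup $L_p$-space. It is uniformly convex and uniformly smooth (see \cite{PX} for the basic theory). We write $a\perp b$ if $a^*b=0=ab^*$, in which case $\|a+b\|^p=\|a\|^p+\|b\|^p$. The Clarkson--McCarthy inequality reads
\begin{equation}\label{eq CM}
\|a+b\|^p+\|a-b\|^p\leq 2\left(\|a\|^p+\|b\|^p\right)\qquad (p\leq 2),
\end{equation}
and it is reversed for $p\geq 2$. For $p\neq2$, equality holds if and only if $a\perp b$ \cite[Theorem A.1]{RX}.\smallskip

If $x=u|x|$ is the polar decomposition, we put
$$[x,z]=\operatorname{Re}\operatorname{tr}\left(|x|^{p-1}u^*z\right)=\frac1p\,\frac{d}{dt}\Big|_{t=0}\|x+tz\|^p .$$
This form is jointly continuous and real linear in $z$, and $[x,x]=\|x\|^p$. For real $\lambda$ we have $[\lambda x,z]=\sgn(\lambda)|\lambda|^{p-1}[x,z]$. If $a\perp b$, then $[a,b]=0$ and $[a+b,z]=[a,z]+[b,z]$.\smallskip

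Apart from the continuity of the inverse, the first lemma is due to Ding \cite[Lemma 2.1]{Ding}.

\begin{lemma}\label{l Ding}
Let $X$ be uniformly convex, and let $\Delta:S(X)\to S(Y)$ be a non-expansive surjection. Then $\Delta$ is an odd homeomorphism, and $\|\Delta(x)\pm\Delta(z)\|\leq\|x\pm z\|$ for all $x,z\in S(X)$.
\end{lemma}

\begin{proof}
If $\Delta(z)=-\Delta(x)$, then $\|x-z\|=2$, and so $z=-x$. By surjectivity, $\Delta$ is odd and injective, and the inequalities follow. If $\Delta(x_n)\to\Delta(x)$, then $\|x_n+x\|\geq\|\Delta(x_n)+\Delta(x)\|\to2$, whence $x_n\to x$.
\end{proof}

\begin{proposition}\label{p additive}
Let $p\in(1,\infty)\backslash\{2\}$, and let $\Delta:S(L_p(M))\to S(L_p(N))$ be a non-expansive surjection. Put $\Psi=\Delta$ if $p<2$, and $\Psi=\Delta^{-1}$ if $p>2$. If $a\perp b$ belong to the domain of $\Psi$, then $\Psi(a)\perp\Psi(b)$ and
$$\Psi(\alpha a+\beta b)=\alpha\Psi(a)+\beta\Psi(b)\qquad(\alpha,\beta\in\mathbb R,\ |\alpha|^p+|\beta|^p=1).$$
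\end{proposition}

\begin{proof}
Since $\Psi$ is odd, we may assume $\alpha,\beta>0$. Write $\Psi(\alpha a\pm\beta b)=y\pm z$. If $p<2$, Lemma \ref{l Ding} gives $\|y\|\leq\alpha$ and $\|z\|\leq\beta$, so that
$$2=\|y+z\|^p+\|y-z\|^p\leq2\left(\|y\|^p+\|z\|^p\right)\leq2 .$$
If $p>2$, all these inequalities are reversed. In both cases equality holds throughout. Hence there are norm-one elements $a'\perp b'$ with
\begin{equation}\label{eq pairs}
\Psi(\alpha a\pm\beta b)=\alpha a'\pm\beta b'.
\end{equation}
We have to show that $a'=\Psi(a)$ and $b'=\Psi(b)$.\smallskip

Suppose $p>2$. Applying $\Delta$ to $a'$ and to $\alpha a'\pm\beta b'$, we get
$$\|\Delta(a')-\alpha a\mp\beta b\|^p\leq(1-\alpha)^p+\beta^p .$$
Adding these two inequalities and using the reverse of \eqref{eq CM}, we obtain $\|\Delta(a')-\alpha a\|\leq1-\alpha$. Strict convexity forces $\Delta(a')=a$. Symmetrically, $\Delta(b')=b$.\smallskip

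Suppose $p<2$. For $0<t<1$ put $\alpha=(1-t)^{1/p}$ and $\beta=t^{1/p}$, and let $a_t,b_t$ be the elements $a',b'$ in \eqref{eq pairs}. They are locally Lipschitz functions of $t$ with values in a reflexive space. They are therefore differentiable almost everywhere, and are the integrals of their derivatives. At a point where both are differentiable, the identity $\|a_t+\lambda b_t\|^p=1+\lambda^p$ yields
$$[a_t,\dot a_t]+\lambda[a_t,\dot b_t]+\lambda^{p-1}[b_t,\dot a_t]+\lambda^p[b_t,\dot b_t]=0\qquad(\lambda>0).$$
The four exponents are distinct, so the four coefficients vanish. The derivative of $\Delta(\alpha a\pm\beta b)$ is $\zeta_\pm+\xi_\pm$, where
$$\zeta_\pm=\dot\alpha a_t\pm\dot\beta b_t,\qquad \xi_\pm=\alpha\dot a_t\pm\beta\dot b_t,$$
and we have just seen that $[\zeta_\pm,\xi_\pm]=0$. Since $\Delta$ is non-expansive,
$$\|\zeta_\pm+\xi_\pm\|\leq\|\dot\alpha a\pm\dot\beta b\|=\|\zeta_\pm\|.$$
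By strict convexity $\xi_+=\xi_-=0$. Thus $a_t$ and $b_t$ are constant. Letting $t\to0$ and $t\to1$ in \eqref{eq pairs}, we identify them with $\Delta(a)$ and $\Delta(b)$.
\end{proof}

\begin{theorem}\label{t spheres}
Let $M$ and $N$ be von Neumann algebras and let $1<p<\infty$. Every non-expansive surjection $\Delta:S(L_p(M))\to S(L_p(N))$ is the restriction of a surjective real linear isometry $L_p(M)\to L_p(N)$.
\end{theorem}

\begin{proof}
The case $p=2$ is Ding's theorem \cite{Ding}. Let $p\neq2$, let $\Psi$ be as in Proposition \ref{p additive}, and denote by $A$ the algebra ($M$ or $N$) on whose $L_p$-sphere $\Psi$ is defined. Extend $\Psi$ homogeneously to a norm-preserving bijection between the two spaces. This extension preserves orthogonality and is additive on orthogonal pairs. It suffices to prove
\begin{equation}\label{eq amplitudes}
[\Psi(x),\Psi(z)]=[x,z]\qquad(x,z\in L_p(A)).
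\end{equation}
Indeed, the functionals $[\Psi(x),\cdot\,]$ separate points, so \eqref{eq amplitudes} makes $\Psi$ real linear.\smallskip

Suppose first that $x,z,b$ have norm one and that $b$ is orthogonal to both $x$ and $z$. For $|t|<1$ and $s=(1-|t|^p)^{1/p}$ we have
$$\|\Psi(x)-\Psi(tz+sb)\|^p-\|x-(tz+sb)\|^p=\|\Psi(x)-t\Psi(z)\|^p-\|x-tz\|^p .$$
The left-hand side is non-positive for all $t$ if $p<2$, and non-negative for all $t$ if $p>2$. The right-hand side vanishes at $t=0$. Its derivative at $0$ is therefore zero, which is \eqref{eq amplitudes} for $x$ and $z$.\smallskip

If $A$ is infinite dimensional, it contains a sequence $(q_n)$ of mutually orthogonal non-zero projections. Then $(1-q_n)x(1-q_n)\to x$ for each $x\in L_p(A)$ (see \cite[Lemma 2.3]{Junge}). For fixed $n$, all these compressions are orthogonal to the non-zero space $q_nL_p(A)q_n$. So \eqref{eq amplitudes} follows by continuity.\smallskip

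If $A$ is finite dimensional, $L_p(A)$ is an $\ell_p$-sum of finite dimensional Schatten classes. Every element is a combination, with positive coefficients, of mutually orthogonal minimal partial isometries. It is thus enough to check \eqref{eq amplitudes} for two minimal partial isometries. Unless $A$ is $\mathbb C$ or $M_2(\mathbb C)$, these are either orthogonal to each other or both orthogonal to a third one, and \eqref{eq amplitudes} holds in either case.\smallskip

Finally, let $A$ be $\mathbb C$ or $M_2(\mathbb C)$. The other algebra has the same dimension, because $\Psi$ is a homeomorphism. It cannot be $\mathbb C^4$: the rank-one projections $q$ give infinitely many orthogonal decompositions $\Psi(1)=\Psi(q)+\Psi(1-q)$, while a vector in $\ell_p^4$ has only finitely many. So both spaces can be identified with $C_p(H)$, where $\dim H\leq2$. A non-expansive surjection of a compact metric space onto itself is an isometry \cite[Theorem 1.6.15]{BBI}. By the main theorem of \cite{FJP}, every surjective isometry of $S(C_p(H))$ extends to a real linear isometry.
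\end{proof}

We now turn to unit balls. From here on all scalars are real, and we put
$$X=C[-1,1],\qquad Y=C[0,1].$$
These spaces are linearly isometric, so it suffices to find a non-expansive bijection $B_X\to B_Y$ which is not an isometry. We write $\med(a,b,c)$ for the middle one of three real numbers, and apply it pointwise to functions. It is non-expansive with respect to the maximum norm on $\mathbb R^3$.\smallskip

We need two theorems of Lusin and Souslin on Polish spaces. The image of a Borel set under an injective Borel mapping is Borel \cite[Corollary 15.2]{Kechris}. Every Borel set is the image of a closed subset of $\mathbb N^{\mathbb N}$ under a continuous bijection \cite[Theorem 13.7]{Kechris}.\smallskip

A \emph{cusp} with centre $t\in(0,1)$ is a function
$$g(\omega)=\left(\delta^{1/2}-|\omega-t|^{1/2}\right)_+\qquad(0<\delta<1).$$
For $y\in Y$ we put
$$\kappa_t(y)=\lim_{\omega\to t}\frac{y(t)-y(\omega)}{|\omega-t|^{1/2}},$$
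whenever this limit exists. Lipschitz functions have $\kappa_t=0$, and so does the median of three functions with $\kappa_t=0$. A cusp satisfies $0\leq g\leq1$ and $|g(\omega)-g(\omega')|\leq|\omega-\omega'|^{1/2}$, and it is Lipschitz near each point other than its centre. By dominated convergence, if the cusps $g_n$ have distinct centres $t_n$ and $\sum|\lambda_n|<\infty$, then
\begin{equation}\label{eq cusps}
\kappa_t\Big(\sum_n\lambda_ng_n\Big)=\begin{cases}\lambda_n&\text{if }t=t_n,\\ 0&\text{if $t$ is none of the centres.}\end{cases}
\end{equation}

Let $I_0=[-1,1]$, and let $I_1,I_2,\ldots$ enumerate the non-degenerate closed subintervals of $I_0$ with rational endpoints. For $x\in X$ put
$$c_n(x)=\med\Big(\min_{I_n}x,\ 0,\ \max_{I_n}x\Big).$$
This is the point of the interval $x(I_n)$ nearest to $0$. For $n\geq1$ choose a cusp $h_n$ supported in $\{|\xi|:\xi\in I_n\}$, in such a way that the centres are rational and distinct. Define
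$$T(x)=c_0(x)+\sum_{n\geq1}2^{-n-2}\big(c_n(x)-c_0(x)\big)h_n\in Y\qquad(x\in B_X).$$

\begin{lemma}\label{l T}
The mapping $T$ is non-expansive and injective, and it sends each constant function to the same constant. Moreover, $\kappa_t(T(x))=0$ for all $x\in B_X$ and all irrational $t\in(0,1)$.
\end{lemma}

\begin{proof}
For fixed $\omega$, the functional $x\mapsto T(x)(\omega)$ is a convex combination of the non-expansive functionals $c_n$. By \eqref{eq cusps}, the function $T(x)$ determines all differences $c_n(x)-c_0(x)$, hence also $c_0(x)$, hence every $c_n(x)$. These numbers determine $x$, since $c_n(x)\to x(\xi)$ as $I_n$ shrinks to $\xi$. The remaining assertions are clear from the definition and \eqref{eq cusps}.
\end{proof}

Our next task is to encode Borel subsets of $B_Y$ by signed binary expansions. Let $\mathcal D$ be the countable set of Lipschitz functions $\med(-1,2q,1)$, where $q$ is a polynomial with rational coefficients. We give $\mathcal D$ the discrete topology and set $\Lambda=\mathbb N\times\mathcal D$.

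A \emph{type} is a pair $(v,u)$ of the following form. The function $v:[0,1]\to[\frac12,1]$ is continuous and piecewise affine, its graph has rational vertices, and $v\not\equiv1$. The function $u$ equals $vd$ for some $d\in\mathcal D$. There are countably many types. For each of them we put
$$P(v,u)=\{y\in Y:|2y-u|\leq v\}.$$

\begin{lemma}\label{l coding}
The following statements hold:
\begin{enumerate}[$(a)$]
\item The union of the closed sets $P(v,u)$ is $B_Y\backslash\{\pm1\}$;
\item For each Borel set $E\subseteq P(v,u)$ there is a closed set $Z\subseteq\Lambda^{\mathbb N}$ such that
\begin{equation}\label{eq expansion}
(n_j,d_j)_{j\geq1}\longmapsto\frac u2+v\sum_{j\geq1}2^{-j-1}d_j
\end{equation}
is a bijection of $Z$ onto $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $y\in B_Y$ there is $d\in\mathcal D$ with $\|2y-d\|\leq1$. To see this, take $q$ with $\|q-y\|\leq\frac14$ and let $d=\med(-1,2q,1)$. Where $|2q|\leq1$ we have $|2y-d|\leq\frac12$. Where $2q>1$ we have $\frac14<y\leq1$ and $d=1$, and the case $2q<-1$ is symmetric.\smallskip

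$(a)$ Elements of $P(v,u)$ satisfy $|y|\leq v$, so they lie in $B_Y\backslash\{\pm1\}$. Conversely, if $y\in B_Y\backslash\{\pm1\}$, then $|y|<1$ on some interval. Hence $|y|\leq v$ for some admissible $v$, and we apply the first paragraph to $y/v$.\smallskip

$(b)$ Enumerate $\mathcal D$. For $y\in E$ put $y_0=(2y-u)/v\in B_Y$. Recursively, let $d_j$ be the first element of $\mathcal D$ such that $y_j=2y_{j-1}-d_j$ belongs to $B_Y$. Then $y$ equals the right-hand side of \eqref{eq expansion}. So $y\mapsto(d_j)_j$ is an injective Borel mapping, and its range $E'\subseteq\mathcal D^{\mathbb N}$ is Borel. Take a continuous bijection from a closed subset of $\mathbb N^{\mathbb N}$ onto $E'$. Its graph is the required closed subset of $\mathbb N^{\mathbb N}\times\mathcal D^{\mathbb N}=\Lambda^{\mathbb N}$.
\end{proof}

Enumerate the sets $P(v,u)$ as $P_1,P_2,\ldots$. Write each integer $m\geq1$ in the form
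$$m=2^{k(m)}\big(2i(m)-1\big),\qquad k(m)\geq0,\quad i(m)\geq1,$$
and note that $k(m)<m$. Let $(v_m,u_m)$ be the type defining $P_{i(m)}$, and put $w_m=(1+v_m)/2$. Then $|u_m|\leq v_m\leq w_m$ and $w_m\geq\frac34$.\smallskip

We now construct the distinguished subsets of $S(X)$, by recursion on $m$. Choose an irrational point $\omega_m\in(0,1)$, different from $\omega_1,\ldots,\omega_{m-1}$, with $v_m(\omega_m)<1$. Choose $\eta_m>0$ with $4\eta_m<1-v_m(\omega_m)$, and $N_m$ with $\sum_{n>N_m}2^{-n-2}\leq\eta_m$. Let $J_m\subseteq(0,1)$ be an open interval around $\omega_m$ which is so small that:
\begin{itemize}
\item it contains none of $\omega_1,\ldots,\omega_{m-1}$;
\item $1-v_m\geq4\eta_m$ on $J_m$;
\item neither $J_m$ nor $-J_m$ contains an endpoint of $I_1,\ldots,I_{N_m}$.
\end{itemize}
By Tietze's theorem there is $b_m\in S(X)$ with the following properties:
\begin{enumerate}[$(1)$]
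\item $b_m(\omega)=b_m(-\omega)=\sgn u_m(\omega)$ whenever $\omega\in[0,1]\backslash J_m$ and $|u_m(\omega)|\geq\frac14$;
\item $b_m(\omega_k)=b_m(-\omega_k)\in\{\pm1\}$ for $k<m$, while $b_m(\omega_m)=1$ and $b_m(-\omega_m)=-1$;
\item $b_m$ takes both values $\pm1$ on each of $J_m$ and $-J_m$, and vanishes on a non-degenerate subinterval of $J_m$.
\end{enumerate}

For every non-empty finite word $s$ over $\Lambda$ choose a non-negative function $e_{m,s}\in S(X)$, so that the supports are pairwise disjoint and lie in the subinterval in $(3)$. For $z\in\Lambda^{\mathbb N}$, let $z|j$ be its initial segment of length $j$, and put
$$a_{m,z}=b_m+\sum_{j\geq1}2^{1-j}e_{m,z|j}\in S(X).$$
If $z$ and $z'$ first differ in position $j$, then
\begin{equation}\label{eq ultrametric}
\|a_{m,z}-a_{m,z'}\|=2^{1-j}.
\end{equation}
Finally, set
$$A_m=\{a_{m,z}:z\in\Lambda^{\mathbb N}\},\qquad\rho_m(x)=\dist(x,A_m),\qquad U_m=\{x\in B_X:\rho_m(x)<1\}.$$

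\begin{lemma}\label{l cells}
The sets $U_m$ are pairwise disjoint, and contain no non-negative and no non-positive function. If $x\in B_X$ and $\rho_m(x)\leq1$, then $c_0(x)=0$ and
\begin{equation}\label{eq band}
\Big|T(x)-\frac{u_m}2\Big|\leq\frac{w_m}2 .
\end{equation}
\end{lemma}

\begin{proof}
Every element of $A_m$ coincides with $b_m$ on the set where $|b_m|=1$. For $k<m$, property $(2)$ shows that $b_k$ and $b_m$ take opposite values of modulus one at $\omega_k$ or at $-\omega_k$. Hence $\dist(A_k,A_m)=2$, and $U_k\cap U_m=\emptyset$.

If $\rho_m(x)\leq1$, then $xb_m\geq0$ wherever $|b_m|=1$, and the inequality is strict if $x\in U_m$. By $(3)$, the elements of $U_m$ change sign. Also by $(3)$, if $\rho_m(x)\leq 1$ then $c_n(x)=0$ whenever $I_n$ contains $J_m$ or $-J_m$. In particular $c_0(x)=0$, so that
$$T(x)=\sum_{n\geq1}2^{-n-2}c_n(x)h_n,\qquad\|T(x)\|\leq\tfrac14 .$$
We check \eqref{eq band} at a point $\omega\in[0,1]$. Recall that $h_n(\omega)\neq0$ implies that $\omega$ or $-\omega$ belongs to $I_n$.\smallskip

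Let $\omega\in J_m$. If $n\leq N_m$ and $h_n(\omega)\neq0$, then $I_n$ meets, and hence contains, one of the intervals $\pm J_m$. Thus $c_n(x)=0$ for such $n$, and $|T(x)(\omega)|\leq\eta_m\leq\frac12(w_m-v_m)(\omega)$. This gives \eqref{eq band}, since $|u_m|\leq v_m$.

If $|u_m(\omega)|<\frac14$, the left-hand side of \eqref{eq band} is at most $\frac14+\frac18\leq\frac12w_m(\omega)$.

Finally, let $\omega\notin J_m$ and, say, $u_m(\omega)\geq\frac14$. By $(1)$ we have $x(\pm\omega)\geq0$, so $c_n(x)\geq0$ whenever $h_n(\omega)\neq0$. Then $T(x)(\omega)$ and $\frac12u_m(\omega)$ both lie in $[0,\frac12w_m(\omega)]$, and \eqref{eq band} follows. The case $u_m(\omega)\leq-\frac14$ is symmetric.
\end{proof}

For $m\geq1$ and $j\geq0$ choose a cusp $g_{m,j}$ supported in $J_m$, in such a way that the centres $t_{m,j}$ are irrational and all distinct. Put
$$\mathcal T_m=\{y\in Y:\kappa_{t_{m,0}}(y)>0\text{ and }\kappa_{t_{k,0}}(y)=0\text{ for all }k\neq m\},$$
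and let $\mathcal T_0=Y\backslash\bigcup_{m\geq1}\mathcal T_m$. These sets form a partition of $Y$. They are Borel, because the limits defining $\kappa_t$ can be computed along rational values of $\omega$.\smallskip

The next proposition is the main step. It modifies $T$ inside a single set $U_m$ so as to cover a prescribed Borel set.

\begin{proposition}\label{p cell}
Let $m\geq1$, and let $E\subseteq P_{i(m)}$ be a Borel set. There are a closed set $A_m^*\subseteq A_m$ and a continuous mapping $F_m:\{x\in B_X:\rho_m(x)\leq1\}\to Y$ such that:
\begin{enumerate}[$(a)$]
\item $F_m(x)=T(x)$ whenever $\rho_m(x)=1$;
\item $F_m$ is non-expansive on each segment contained in $U_m$;
\item $F_m$ maps $A_m^*$ bijectively onto $E$;
\item $F_m$ is injective on $U_m\backslash A_m^*$, and maps this set into $\mathcal T_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $m$ from $u,v,w,\rho,\eta$ and $a_{m,z}$. Let $Z$ be given by Lemma \ref{l coding}$(b)$, and put $A_m^*=\{a_z:z\in Z\}$. By \eqref{eq ultrametric} this set is complete, and hence closed. Call a non-empty word \emph{live} if it is an initial segment of an element of $Z$. For a non-empty word $s$ of length $|s|$, let $d_s\in\mathcal D$ be the second component of its last letter, and define
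$$\rho_s(x)=\dist\big(x,\{a_z:z\text{ begins with }s\}\big),\qquad
\psi_s=\min\Big\{2^{-|s|-1},\big(2^{-|s|}-\rho_s\big)_+\Big\}.$$
We record two properties of these non-expansive functions.
\begin{enumerate}[(i)]
\item If $\psi_s(x)>0$, then $\rho(x)<\frac12$, and $\psi_{s'}(x)=2^{-|s'|-1}$ for every non-empty proper initial segment $s'$ of $s$. This holds because $\rho\leq\rho_{s'}\leq\rho_s$.
\item For each $x$, at most one word of each length satisfies $\psi_s(x)>0$. This follows from \eqref{eq ultrametric}.
\end{enumerate}
Consequently the words with $\psi_s(x)>0$ form a chain, and the sets
\begin{equation}\label{eq transition}
\{\rho>\tfrac12\},\qquad\{0<\psi_s<2^{-|s|-1}\}\quad(s\text{ a non-empty word})
\end{equation}
are pairwise disjoint.\smallskip

Let $(x_j)_{j\geq1}$ be dense in $B_X$. Put $\tau_0=1$ and $\tau_j(x)=\frac12\|x-x_j\|$ for $j\geq1$. Further, let
$$r(x)=\big(\rho(x)-\tfrac12\big)_+,\qquad\theta(x)=\min\{1-\rho(x),\dist(x,A_m^*)\},$$
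where the distance to the empty set is $\infty$. We define $F_m=G_1+G_2+G_3$, with
\begin{align*}
G_1(x)&=\med\Big(\frac u2-r(x)w,\ T(x),\ \frac u2+r(x)w\Big),\\
G_2(x)&=v\sum_{s\text{ live}}\psi_s(x)\,d_s,\\
G_3(x)&=\eta\,\theta(x)\sum_{j\geq0}2^{-j-1}\tau_j(x)\,g_{m,j}.
\end{align*}
By (ii), the words of length $j$ contribute to $G_2$ a continuous mapping of norm at most $2^{-j-1}$. So $F_m$ is continuous.\smallskip

$(a)$ If $\rho(x)=1$, then $G_2(x)=G_3(x)=0$ and $r(x)=\frac12$. By \eqref{eq band}, $G_1(x)=T(x)$.\smallskip

$(b)$ Fix $\omega\in[0,1]$, and parametrize by arc length a segment $[x,x']\subseteq U_m$. Since $c_0=0$ on $U_m$, the function $T(\cdot)(\omega)$ is $\frac14$-Lipschitz there. Hence $G_1(\cdot)(\omega)$ is $w(\omega)$-Lipschitz, and it is constant on $\{\rho\leq\frac12\}$.

The derivative of a Lipschitz function of one variable vanishes almost everywhere on each of its level sets. Thus $G_1(\cdot)(\omega)$ and each $\psi_s$ have derivative zero almost everywhere outside the corresponding set in \eqref{eq transition}. These sets are disjoint and $|vd_s|\leq w$, so integration gives
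$$|G_1(x)(\omega)-G_1(x')(\omega)|+|G_2(x)(\omega)-G_2(x')(\omega)|\leq w(\omega)\|x-x'\| .$$

The functions $\theta$ and $\tau_j$ are non-expansive with values in $[0,1]$. Therefore $G_3(\cdot)(\omega)$ is $2\eta$-Lipschitz, and it vanishes if $\omega\notin J_m$. We have $w\leq1$ everywhere and $w+2\eta\leq1$ on $J_m$, which proves $(b)$.\smallskip

$(c)$ Let $z\in Z$. Then $G_1(a_z)=u/2$ and $G_3(a_z)=0$. Moreover $\psi_{z|j}(a_z)=2^{-j-1}$ for all $j$, and the other functions $\psi_s$ vanish at $a_z$. So $F_m(a_z)$ is the image of $z$ under \eqref{eq expansion}.\smallskip

$(d)$ Let $x\in U_m\backslash A_m^*$, so that $\theta(x)>0$. Only finitely many live words satisfy $\psi_s(x)>0$. Otherwise they would be the initial segments of some $z\in\Lambda^{\mathbb N}$, which belongs to $Z$ because $Z$ is closed, and \eqref{eq ultrametric} would give $x=a_z\in A_m^*$.

It follows that $G_2(x)$ is a Lipschitz function. By Lemma \ref{l T}, $\kappa_t(G_1(x))=0$ for irrational $t$. Now \eqref{eq cusps} gives
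$$\kappa_{t_{m,j}}(F_m(x))=2^{-j-1}\eta\,\theta(x)\tau_j(x),\qquad\kappa_{t_{k,j}}(F_m(x))=0\quad(k\neq m).$$
Taking $j=0$, we see that $F_m(x)\in\mathcal T_m$ and that $F_m(x)$ determines $\theta(x)>0$. The other values of $j$ then determine all the distances $\|x-x_j\|$, and these determine $x$.
\end{proof}

It remains to choose the sets $E$ so that every point of $B_Y$ is covered exactly once.

\begin{theorem}\label{t main}
The closed unit ball of the real Banach space $C[0,1]$ is not plastic. More precisely, it admits a non-expansive bijection onto itself which fixes $0$ and sends some norm-one function to a function of norm at most $\frac14$.
\end{theorem}

\begin{proof}
By Lemma \ref{l coding}$(a)$, the Borel sets $Q_i=P_i\backslash(P_1\cup\cdots\cup P_{i-1})$ form a partition of $B_Y\backslash\{\pm1\}$. Put
$$W_0=B_X\backslash\bigcup_{m\geq1}U_m,$$
and define $F=T$ on $W_0$. By Lemma \ref{l T}, $F$ is continuous and injective on $W_0$, and $F(W_0)\subseteq\mathcal T_0$. By Lemma \ref{l cells}, the constants $0,\pm1$ belong to $W_0$. Thus $F(0)=0$ and $\pm1\in F(W_0)$.\smallskip

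We define $F$ on $U_m$ by recursion. Suppose that for each $k<m$ we have a Borel set $W_k$ on which $F$ is defined, continuous and injective, with $F(W_k)\subseteq\mathcal T_k$. Since $k(m)<m$, the set
$$E_m=\big(\mathcal T_{k(m)}\backslash F(W_{k(m)})\big)\cap Q_{i(m)}$$
is already defined, and it is Borel by the Lusin--Souslin theorem. Apply Proposition \ref{p cell} with $E=E_m$. Put $F=F_m$ on $U_m$, and $W_m=U_m\backslash A_m^*$. The recursive hypothesis then holds for $k=m$.\smallskip

We claim that $F:B_X\to Y$ is non-expansive. Let $x,x'\in B_X$. If the segment $[x,x']$ misses $W_0$, it lies in a single $U_m$, because these sets are disjoint and relatively open. Then Proposition \ref{p cell}$(b)$ applies.

Otherwise, let $z$ and $z'$ be the first and the last point of the segment in the closed set $W_0$. If $z\neq x$, then $[x,z)$ lies in a single $U_m$ and $\rho_m(z)=1$. By Proposition \ref{p cell}$(a)$ and $(b)$ and the continuity of $F_m$, we get $\|F(x)-F(z)\|\leq\|x-z\|$. The same holds for $z'$ and $x'$. Moreover,
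$$\|F(z)-F(z')\|=\|T(z)-T(z')\|\leq\|z-z'\|.$$
Adding the three estimates proves the claim. Since $F(0)=0$, it follows that $F(B_X)\subseteq B_Y$.\smallskip

The sets $W_k$ $(k\geq0)$ and $A_m^*$ $(m\geq1)$ form a partition of $B_X$, and $F$ is injective on each of them. Fix $k\geq0$. As $m$ runs over the integers with $k(m)=k$, the index $i(m)$ takes each positive integer value exactly once. Since $\pm1\in F(W_0)$, the corresponding sets $F(A_m^*)=E_m$ form a partition of $(\mathcal T_k\cap B_Y)\backslash F(W_k)$. The sets $\mathcal T_k$ partition $Y$, and therefore $F$ is a bijection of $B_X$ onto $B_Y$.\smallskip

Finally, the norm-one function $x(\xi)=\max\{\xi,0\}$ belongs to $W_0$ and satisfies $c_0(x)=0$. Hence $\|F(x)\|=\|T(x)\|\leq\frac14$. Composing $F$ with a surjective linear isometry $C[0,1]\to C[-1,1]$ completes the proof.
\end{proof}

\begin{remark}
Taking the product with an identity mapping shows that the ball of $C[0,1]\oplus_\infty V$ is not plastic, for any real Banach space $V$. Our arguments do not decide whether the balls of $c_0$, of $L_1[0,1]$ or of the complex space $C[0,1]$ are plastic. The bijection in Theorem \ref{t main} does not preserve the unit sphere, so it does not decide whether Theorem \ref{t spheres} holds for arbitrary Banach spaces.
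\end{remark}

\end{document}
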